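\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newcommand{\Ket}[1]{\vert #1\rangle}
\newcommand{\Bra}[1]{\langle #1\vert}
\newcommand{\Proj}[1]{\Ket{#1}\Bra{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rP}{\rho^{(\mathrm P)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Genuine Multipartite Entanglement in a Thermal Spin-Star Network:\\ Exact Conditions and Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Militello and Messina [arXiv:1010.1684] found genuine tripartite entanglement among the three peripheral spins of a thermalized spin star by evaluating a sufficient condition numerically. We determine both when this entanglement is present and when it is absent. For three equal couplings we give a necessary and sufficient condition in closed form. For $n$ equal couplings $c$ and a fixed field, we prove that genuine $n$-partite entanglement is lost at the temperature $(\sqrt2-1)c\sqrt n/[2\ln(2n)+o(1)]$, and we find how this temperature changes in strong fields. Full separability sets in only at a temperature of order $c\sqrt n$. For arbitrary nonzero couplings, the peripheral spins are genuinely entangled at all sufficiently low positive temperatures, in every field.
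\end{abstract}

\maketitle

\section{Introduction}

A mixed state has genuine multipartite entanglement (GME) if it is not a mixture of states that factorize across bipartitions. Sufficient conditions for GME can be built from matrix elements \cite{GS,Huber,HuberDicke}, or from mixtures of states with positive partial transpose (PPT mixtures) \cite{JMG}. The second method gives analytic witnesses for $W$ and Dicke states \cite{BG}, and it is exact for permutation-invariant states of three qubits \cite{Novo}. Proving that GME is absent is a different task, which calls for a decomposition of the state. Matching results in the two directions are rare when the number of parties is large.

Both directions are needed to locate the temperature at which a system loses its thermal entanglement \cite{Arnesen}. Gibbs states are fully separable at high temperature \cite{Bakshi,Putterman}, but the general bounds grow at least linearly with the number of interactions per site. For a star with $n$ peripheral spins and coupling $c$, they apply only above a temperature of order $cn$.

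The ground states of spin stars were studied by Hutton and Bose \cite{Hutton}. At positive temperature, Anz\`a {\it et al.} \cite{Anza} computed the tripartite negativity of three peripheral spins, which does not certify GME. Militello and Messina \cite{MM} then certified GME in part of the parameter space, by a numerical evaluation of the criterion of Ref.~\cite{Huber}. Militello and Napoli \cite{MN} added direct couplings and computed negativities for up to five peripheral spins. These works leave open where GME ends and what happens in a large star.

In this paper we answer both questions for the homogeneous model of Ref.~\cite{MM}, and we obtain results for arbitrary couplings as well. Section~\ref{sec:detect} gives a new inequality for biseparable states, together with the decompositions that match it. Section~\ref{sec:thermal} applies these tools to the star. The main result is Theorem~\ref{th:large}, which determines the critical temperature of a large star. Section~\ref{sec:disc} discusses the results and their limits.

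\section{Detection of Multipartite Entanglement}\label{sec:detect}

We consider $n\ge3$ qubits and do not normalize states. A positive operator is \emph{biseparable} if it is a sum of terms $\Proj\psi$, where each $\psi$ factorizes across some bipartition. Otherwise it is GME. The biseparable operators form a closed convex cone, which is invariant under permutations and under invertible local operators. The same holds for the fully separable operators.

Let $N$ count the qubits in the state $\Ket1$. We call the eigenspace $N=k$ \emph{sector} $k$, and we denote its projector by $\Pi_k$. The Dicke state $\Ket{D_k}$ is the normalized uniform superposition of the basis states in that sector. For a state $\rho$ we define $s_k,t_k\ge0$ by
\begin{equation}
s_k^2=\Bra{D_k}\rho\Ket{D_k},\qquad t_k^2=\tr(\rho\,\Pi_k)-s_k^2 .
\end{equation}

\begin{proposition}\label{pr:crit}
Every biseparable state satisfies
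\begin{equation}\label{eq:crit}
s_1^2-t_1^2\le\frac{n-2}{\sqrt{n-1}}\,s_1t_1+\sqrt{\frac n{n-1}}\;s_0\left(\sqrt2\,s_2+\sqrt{n-2}\,t_2\right).
\end{equation}
Every fully separable state satisfies
\begin{equation}\label{eq:critsep}
(n-1)s_1^2-t_1^2\le\sqrt{2n(n-1)}\;s_0s_2 .
\end{equation}
\end{proposition}

\begin{proof}
The left sides are linear in $\rho$. The right sides are sums of geometric means of nonnegative linear functionals. By the Cauchy--Schwarz inequality it is therefore enough to treat pure states. Let $\psi_0$, $\psi_i$ and $\psi_{ij}$ be the amplitudes with no excitation, with one at $i$, and with two at $i,j$.

Suppose that $\psi$ factorizes across $B|\bar B$. Put $l=|B|$ and $p=l(n-l)\ge n-1$. Let $x$, $y$ and $m$ be the means of $\psi_i$ over $B$, over $\bar B$ and over all sites. Let $\zeta$ be the mean of $\psi_{ij}$ over $i\in B$, $j\in\bar B$. For these pairs $\psi_i\psi_j=\psi_0\psi_{ij}$, so $xy=\psi_0\zeta$.

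With $\delta=x-y$ we have $x=m+(n-l)\delta/n$ and $y=m-l\delta/n$. Moreover $s_1^2=n|m|^2$ and $t_1^2=\sum_i|\psi_i-m|^2\ge p|\delta|^2/n$. Hence
\[
n|xy|=\Big|nm^2+(n-2l)m\delta-\frac pn\delta^2\Big|
\ge s_1^2-\frac{|n-2l|}{\sqrt p}s_1t_1-t_1^2
\ge s_1^2-\frac{n-2}{\sqrt{n-1}}s_1t_1-t_1^2 .
\]
On the other hand, $\zeta$ is the scalar product of $\psi$ with a vector in sector $2$ of squared norm $1/p$. The component of that vector along $\Ket{D_2}$ is $\binom n2^{-1/2}$. Its orthogonal part has squared norm $1/p-\binom n2^{-1}\le(n-2)/[n(n-1)]$. Thus
\[
|\zeta|\le\frac{\sqrt2\,s_2+\sqrt{n-2}\,t_2}{\sqrt{n(n-1)}},
\]
and (\ref{eq:crit}) follows from $|xy|=s_0|\zeta|$.

For a fully factorized vector, $2\psi_0\sum_{i<j}\psi_{ij}=(\sum_i\psi_i)^2-\sum_i\psi_i^2$. Taking moduli gives $\sqrt{2n(n-1)}\,s_0s_2\ge ns_1^2-(s_1^2+t_1^2)$, which is (\ref{eq:critsep}).
\end{proof}

The identity $\psi_i\psi_j=\psi_0\psi_{ij}$ and the convexity argument come from Refs.~\cite{GS,Huber,HuberDicke}. The new feature is that the symmetric and nonsymmetric parts of sector $2$ enter with different coefficients. As a check, for the three-qubit $W$ state with white noise, (\ref{eq:crit}) gives the tolerance $0.521$, which is known to be exact \cite{JMG}.

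We now turn to decompositions. Sector $k$ splits into subspaces of total spin $n/2-r$, with $0\le r\le\kappa$ and $\kappa=\min(k,n-k)$. Their projectors $\Pi_{r,k}$ have rank $d_r=\binom nr-\binom n{r-1}$, and $\Pi_{0,k}=\Proj{D_k}$. We call $\tr(\rho\,\Pi_{r,k})$ the \emph{weight} of $\rho$ in $(r,k)$.

Let $\mathcal T$ be the average over all permutations and all rotations $e^{i\varphi N}$. It preserves biseparability. For each $k$ the subspaces above carry inequivalent irreducible representations of the permutation group, so
\begin{equation}\label{eq:twirl}
\mathcal T(\rho)=\sum_{r,k}\tr(\rho\,\Pi_{r,k})\,\Pi_{r,k}/d_r .
\end{equation}

\begin{proposition}\label{pr:cover}
The operators $\Pi_{0,0}$, $\Pi_{0,n}$ and $\Pi_{r,k}$ with $r\ge1$ are biseparable. For $1\le k\le n-1$, the operator $\sum_rw_r\Pi_{r,k}$ with $w_r\ge0$ is biseparable if
\begin{equation}\label{eq:cover}
w_0\le\frac{(n-1)(n-\kappa)}{\kappa}\,w_1 .
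\end{equation}
\end{proposition}

\begin{proof}
The first two operators are product states. The product of $r\ge1$ singlets with a Dicke state of $k-r$ excitations on the other qubits lies in the range of $\Pi_{r,k}$. Applying $\mathcal T$ to it gives $\Pi_{r,k}/d_r$.

For $k\le n/2$, take $\Ket0\otimes\Ket{D_k}$, with the Dicke state on $n-1$ qubits. It has weight $(n-k)/n$ in $(0,k)$ and $k/n$ in $(1,k)$. Since $d_1=n-1$, applying $\mathcal T$ gives an operator with equality in (\ref{eq:cover}). We may then add any $\Pi_{r,k}$ with $r\ge1$. For $k>n/2$, flip all spins.
\end{proof}

The product vector in the second step is the one that saturates the Dicke fidelity bound \cite{BG}. For three qubits we can say more.

\begin{proposition}\label{pr:ppt}
A three-qubit state that commutes with $N$ and is PPT across a bipartition is separable across it. Consequently, a three-qubit state that commutes with $N$ is biseparable if and only if it is a PPT mixture.
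\end{proposition}

\begin{proof}
Take the bipartition $1|23$. By adding $\epsilon\mathbf 1$ and using closedness, we may assume that $\rho$ and its partial transpose are positive definite. Let $E$ be the span of $\Ket{01}$ and $\Ket{10}$. The only entries of $\rho$ that can be nonzero are the following, together with their adjoints:
\begin{itemize}
\item the diagonal entries $x_0,y_0,x_2,y_2$ at $\Ket{0,00},\Ket{1,00},\Ket{0,11},\Ket{1,11}$;
\item the blocks $X$ on $\Ket0\otimes E$ and $Y$ on $\Ket1\otimes E$;
\item the vectors $\xi=\Bra{0,\cdot}\rho\Ket{1,00}$ and $\eta=\Bra{1,\cdot}\rho\Ket{0,11}$ in $E$.
\end{itemize}
By Schur complements, positivity of $\rho$ and of its partial transpose gives
\[
\xi^\dagger X^{-1}\xi\le y_0,\qquad \eta^\dagger Y^{-1}\eta\le x_2,\qquad
\xi^\dagger Y^{-1}\xi\le x_0,\qquad \eta^\dagger X^{-1}\eta\le y_2 .
\]
Diagonalize $X$ and $Y$ by a common congruence. This gives a basis $e_1,e_2$ of $E$ with $X=\sum_je_je_j^\dagger$ and $Y=\sum_jz_j^2e_je_j^\dagger$, where $z_j>0$. Write $\xi=\sum_j\xi_je_j$ and $\eta=\sum_j\eta_je_j$, and set
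\[
\Ket{\psi_j}=\big(\Ket0+z_j\Ket1\big)\otimes\big(z_j^{-1}\bar\xi_j\Ket{00}+e_j+z_j^{-1}\bar\eta_j\Ket{11}\big).
\]
The average of $\sum_j\Proj{\psi_j}$ over $e^{i\varphi N}$ is separable and reproduces $X,Y,\xi,\eta$. Its entries in the positions of $y_0,x_2,x_0,y_2$ are the left sides of the four inequalities. The remainder is therefore a nonnegative combination of product basis projectors.

For the last claim, average each term of a PPT mixture over $e^{i\varphi N}$ and apply the first claim.
\end{proof}

This is the analogue of the result of Ref.~\cite{Novo}, with conservation of $N$ in place of permutation symmetry.

\section{Thermal Multipartite Entanglement}\label{sec:thermal}

We study the Hamiltonian of Ref.~\cite{MM}, with $n\ge3$ peripheral spins:
\begin{equation}\label{eq:H}
H=\frac\omega2\sum_{i=0}^n\sigma_z^i+V,\qquad V=\sum_{i=1}^nV_i,\qquad
V_i=c_i\big(\sigma_+^0\sigma_-^i+\sigma_-^0\sigma_+^i\big).
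\end{equation}
All couplings are nonzero. After local unitaries we may assume $c_i>0$ and $\omega\ge0$. We set $k_B=1$, $\beta=1/T$ and $q=e^{-\beta\omega}$.

The peripheral state $\rP\propto\tr_0\,e^{-\beta H}$ is computed in Appendix~\ref{app:diag}. It is
\begin{equation}\label{eq:R}
\rP\propto q^{N/2}R\,q^{N/2},\qquad
R=\cosh\big(\beta\sqrt{A^\dagger A}\big)+q\cosh\big(\beta\sqrt{AA^\dagger}\big),\qquad A=\sum_{i=1}^nc_i\sigma_-^i .
\end{equation}
The operator $q^{N/2}$ is local and invertible. Hence $\rP$ is biseparable, or fully separable, exactly when $R$ is. From now on $s_k$ and $t_k$ refer to $R$.

Flipping all peripheral spins maps $R(q)$ to $qR(1/q)$. We call this the \emph{mirror symmetry}. It exchanges sectors $k$ and $n-k$.

\subsection{Homogeneous Model}

Let $c_i=c$ and $\tau=\beta c$. Then $R=\sum_{r,k}w_{r,k}\Pi_{r,k}$, with
\begin{equation}\label{eq:w}
w_{r,k}=\cosh\big(\tau\sqrt{(k-r)(n-k-r+1)}\big)+q\cosh\big(\tau\sqrt{(k-r+1)(n-k-r)}\big).
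\end{equation}
For $n=3$ we write $u_k^2=w_{1,k}$, so that $t_k=\sqrt2\,u_k$ and
\begin{equation}
\begin{aligned}
s_0^2&=1+q\cosh\sqrt3\tau, & s_1^2&=\cosh\sqrt3\tau+q\cosh2\tau, & u_1^2&=1+q\cosh\tau,\\
s_3^2&=q+\cosh\sqrt3\tau, & s_2^2&=q\cosh\sqrt3\tau+\cosh2\tau, & u_2^2&=q+\cosh\tau .
\end{aligned}
\end{equation}

\begin{theorem}\label{th:three}
For three equal couplings, $\rP$ is genuinely tripartite entangled if and only if
\begin{equation}\label{eq:three}
(s_1+u_1)(s_1-2u_1)>\sqrt3\,s_0(s_2+u_2)\quad\text{or}\quad
(s_2+u_2)(s_2-2u_2)>\sqrt3\,s_3(s_1+u_1).
\end{equation}
\end{theorem}

\begin{proof}
The two inequalities are the violations of (\ref{eq:crit}) and of its mirror image, so each implies GME.

For the converse, let $\Ket W=(\Ket{01}+\Ket{10})/\sqrt2$ and
\[
\Ket{\psi_1}=\frac{\sqrt2(s_1+u_1)\Ket{0,W}+(s_1-2u_1)\Ket{1,00}}{\sqrt3},\qquad
\Ket{\psi_2}=\frac{\sqrt2(s_2+u_2)\Ket{1,W}+(s_2-2u_2)\Ket{0,11}}{\sqrt3}.
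\]
The vector $\psi_k$ has weight $s_k^2$ in $(0,k)$ and $2u_k^2$ in $(1,k)$. Thus $R=\mathcal T(\sigma)$ for
\[
\sigma=s_0^2\Proj{000}+\Proj{\psi_1}+\Proj{\psi_2}+s_3^2\Proj{111}.
\]
The partial transpose of $\sigma$ on the first qubit has two nontrivial $2\times2$ blocks. They are positive exactly when
\begin{equation}\label{eq:abs}
(s_1+u_1)|s_1-2u_1|\le\sqrt3\,s_0(s_2+u_2),\qquad
(s_2+u_2)|s_2-2u_2|\le\sqrt3\,s_3(s_1+u_1).
\end{equation}
In that case $R$ is biseparable by Proposition~\ref{pr:ppt}.

It remains to show that (\ref{eq:abs}) holds when both inequalities in (\ref{eq:three}) fail. For every $q>0$ we have $s_1\ge u_1$, $s_2\ge u_2$ and $s_3\ge u_2$. Using $\cosh\sqrt3\tau\ge3\cosh\tau-2$, we find
\[
(s_1+u_1)^2\ge s_1^2+3u_1^2\ge3\cosh\tau+1+4q\ge3u_2^2 .
\]
Therefore $(s_2+u_2)(2u_2-s_2)\le2u_2^2\le\sqrt3\,s_3(s_1+u_1)$. Mirror symmetry gives the same bound with the indices $k$ and $3-k$ exchanged. So a negative value of $s_k-2u_k$ never violates (\ref{eq:abs}).
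\end{proof}

The last step uses a qubit--qutrit decomposition of the kind that Ref.~\cite{JMG} used for the noisy $W$ state.

Theorem~\ref{th:three} reveals GME at weak coupling, where the detector of Ref.~\cite{MM} shows none. At $T=0.01\,\omega$, that detector responds only for $c\gtrsim0.6\,\omega$. Take instead $c=0.025\,\omega$ at the same temperature, so that $\tau=2.5$ and $q=e^{-100}$. The two sides of the first inequality in (\ref{eq:three}) are then about $30$ and $19$, and the state is GME.

We now let $n$ be large. Define $\mu_k=c\sqrt{k(n-k+1)}$, and let $\Delta$ be the field restricted to the interval $[\mu_2-\mu_1,\mu_1]$:
\begin{equation}
\Delta=\min\Big\{\max\big\{\omega,\;c\sqrt{2(n-1)}-c\sqrt n\big\},\;c\sqrt n\Big\}.
\end{equation}
With $F_k=\cosh\beta\mu_k$ we have $s_k^2=F_k+qF_{k+1}$. We also put
\begin{equation}
b=\beta c\sqrt n,\qquad g=\frac{s_1^2}{s_0^2}=\frac{F_1+qF_2}{1+qF_1},\qquad
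h=\frac{s_0^2s_2^2}{s_1^4},\qquad \theta=\frac{qF_2}{F_1}.
\end{equation}

\begin{theorem}\label{th:large}
Consider $n$ equal couplings $c>0$, a field $\omega\ge0$ and a temperature $T>0$.

(a) There is an absolute constant $n_0$ such that, for $n\ge n_0$, the state $\rP$ is biseparable if $\Delta/T\le2\ln n-2$ and GME if $\Delta/T\ge2\ln n+6$.

(b) Let $0<\epsilon<1$ and $|\omega/(c\sqrt n)-(\sqrt2-1)|\ge\epsilon$. For $n\ge n_0(\epsilon)$, the state $\rP$ is biseparable if $g\le(4-\epsilon)n^2$ and GME if $g\ge(4+\epsilon)n^2$.
\end{theorem}

Let $T_G$ denote either the infimum of the biseparable temperatures or the supremum of the GME temperatures. Part (a) gives $T_G=\Delta/[2\ln n+O(1)]$, uniformly in $c$ and $\omega$. If $c$ and $\omega$ are fixed, then near this temperature $q\to1$ and $g=(1+o(1))e^{(\sqrt2-1)b}$. Part (b) then gives
\begin{equation}\label{eq:TG}
T_G=\frac{(\sqrt2-1)\,c\sqrt n}{2\ln(2n)+o(1)} .
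\end{equation}

\begin{proof}
We use the following elementary estimates, proved in Appendix~\ref{app:est}. A tilde denotes the replacement $q\to1/q$.
\begin{itemize}
\item[(E1)] $\frac14e^{\beta\Delta}\le g\le4e^{\beta\Delta}$ and $\tilde g\le g+1$.
\item[(E2)] For every $q>0$, $h\le\theta/(1+\theta)^2+9e^{-b/11}$.
\item[(E3)] For $n\ge4$ and every $q>0$, $\frac12e^{\beta(\mu_3-\mu_2)}\le s_2^2/s_1^2\le e^{\beta(\mu_2-\mu_1)}$.
\item[(E4)] If $b\le5\ln n$ and $n$ is large, the sectors $3\le k\le n-3$ of $R$ satisfy (\ref{eq:cover}). Moreover $w_{1,1}=(1+o(1))s_0^2$ and $w_{1,2}=(1+o(1))s_1^2$, uniformly in $q>0$.
\end{itemize}

\emph{Step 1: a sufficient condition for GME.} From (\ref{eq:w}), $w_{1,1}\le s_0^2$, $w_{1,2}\le s_1^2$ and $w_{2,2}\le s_0^2$. Since $d_2=n(n-3)/2$,
\[
t_1^2\le(n-1)s_0^2,\qquad t_2^2\le(n-1)s_1^2\Big(1+\frac n{2g}\Big).
\]
Dividing (\ref{eq:crit}) by $s_1^2$, we see that biseparability requires
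\[
1\le\frac{n-1}g+\frac{n-2}{\sqrt g}+\frac{n-1}{\sqrt g}\Big(1+\frac n{4g}\Big)+\sqrt{\frac{2nh}{n-1}} .
\]
For $g\ge n^2$, the first three terms add up to less than $2n/\sqrt g$. Hence $R$ is GME whenever
\begin{equation}\label{eq:suff}
\frac{2n}{\sqrt g}+\sqrt{\frac{2nh}{n-1}}<1 .
\end{equation}

\emph{Step 2: part (a).} Let $\beta\Delta\ge2\ln n+6$. Then $g\ge100n^2$ by (E1). Since $b\ge\beta\Delta$, (E2) gives $h\le\frac14+o(1)$. The left side of (\ref{eq:suff}) is at most $\frac15+\frac1{\sqrt2}+o(1)<1$, so $R$ is GME.

Now let $\beta\Delta\le2\ln n+6$. Since $\Delta\ge\mu_2-\mu_1$ and $2/(\sqrt2-1)<5$, we have $b\le5\ln n$ for large $n$. By (E4) and Proposition~\ref{pr:cover}, the sectors $3\le k\le n-3$ are biseparable. Only the sectors $0,1,2$ and their mirror images remain.

If $\beta\Delta\le2\ln n-2$, then (E1), (E3) and (E4) give
\[
w_{0,1}/w_{1,1}\le(4e^{-2}+o(1))\,n^2,\qquad w_{0,2}/w_{1,2}\le(e^{-2}+o(1))\,n^2,
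\]
both for $q$ and for $1/q$. These ratios are below the limits $(n-1)^2$ and $(n-1)(n-2)/2$ allowed by (\ref{eq:cover}). So every sector is biseparable.

\emph{Step 3: part (b).} By (a) and (E1), we may assume $|\beta\Delta-2\ln n|\le6$. Then $b\to\infty$ and $b\le5\ln n$, so
\[
\theta=(1+o(1))\exp\Big[-b\Big(\frac\omega{c\sqrt n}-\sqrt2+1\Big)\Big].
\]
By hypothesis $\min(\theta,1/\theta)\to0$. Also $\tilde\theta\ge F_2/F_1\to\infty$. Thus (E2) gives $h\to0$ and $\tilde h\to0$. If $g\ge(4+\epsilon)n^2$, then (\ref{eq:suff}) holds for large $n$.

Suppose instead that $g\le(4-\epsilon)n^2$. Then both $g$ and $\tilde g$ are at most $(4-\epsilon/2)n^2$. We decompose the sectors $0,1,2$ jointly, using only this bound, $h\to0$, (E3) and (E4). The same argument therefore applies to their mirror images.

Take the following product vector, with the Dicke states on $n-1$ qubits:
\begin{equation}\label{eq:psi}
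\Ket\psi=\big(\Ket0+z\Ket1\big)\otimes\big(s_0\Ket{D_0}+\phi\Ket{D_1}\big),\qquad
z=\frac{s_1}{2\sqrt n\,s_0},\qquad \phi=\frac{(2n-1)s_1}{2\sqrt{n(n-1)}} .
\end{equation}
Its amplitudes in sector $1$ are $(\sqrt{n-1}\,\phi+zs_0)/\sqrt n=s_1$ along the symmetric state and $(\phi-\sqrt{n-1}\,zs_0)/\sqrt n=s_1/(2\sqrt{n-1})$ orthogonally to it. Its weight in sector $2$ is $z^2\phi^2=(1+o(1))\,gs_1^2/(4n)$. A fraction $2/n$ of this lies in $(0,2)$, and the rest lies in $(1,2)$. The weights of $\psi$ and of $R$ are thus as follows, where $\simeq$ means equality up to a factor $1+o(1)$:
\[
\begin{array}{c|ccccc}
 &(0,0)&(0,1)&(1,1)&(0,2)&(1,2)\\ \hline
\psi& s_0^2& s_1^2&\simeq gs_0^2/(4n)&\simeq gs_1^2/(2n^2)&\simeq gs_1^2/(4n)\\
R& s_0^2& s_1^2&\simeq ns_0^2& s_2^2&\simeq ns_1^2
\end{array}
\]
All other weights of $\psi$ vanish.

Subtract the biseparable operator $\mathcal T(\Proj\psi)$ from $R$. Nothing remains in $(0,0)$ or $(0,1)$. In $(1,1)$ and in $(1,2)$, at least a fraction $\epsilon/8-o(1)$ of the weight remains. The weight left in $(0,2)$ is nonnegative, because $gs_1^2/(2n^2)\le2s_1^2$ and $s_2^2/s_1^2\to\infty$ by (E3). It is at most $s_2^2$.

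To satisfy (\ref{eq:cover}), the remainder then needs weight at most
\[
\frac{2s_2^2}{n-2}=\frac{2gh\,s_1^2}{n-2}=o(ns_1^2)
\]
in $(1,2)$, and this is available. By Proposition~\ref{pr:cover}, the remainder in sectors $0,1,2$ is biseparable.
\end{proof}

\subsection{Inhomogeneous Model}

For three arbitrary couplings, $\rP$ commutes with $N$. By Proposition~\ref{pr:ppt}, the semidefinite program for PPT mixtures \cite{JMG} therefore decides GME exactly. This includes the inhomogeneous model of Refs.~\cite{Anza,MM}. For any number of spins we have the following result, where $\|c\|^2=\sum_ic_i^2$.

\begin{theorem}\label{th:gen}
Let $n\ge3$, and let the field and the nonzero couplings be arbitrary.

(a) There is $T_0>0$ such that $\rP$ is GME for all $0<T<T_0$.

(b) The state $\rP$ is fully separable for all $T\ge6\|c\|$.

(c) If the couplings are equal, $\rP$ is entangled for all $T\le\|c\|/75$.
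\end{theorem}

\begin{proof}
(a) Let $\mu_k$ be the norm of $A$ on sector $k$, with $\mu_0=\mu_{n+1}=0$. This agrees with the earlier definition for equal couplings. On sector $k$, the largest eigenvalues of $A^\dagger A$ and $AA^\dagger$ are $\mu_k^2$ and $\mu_{k+1}^2$. Hence the block of $R$ in that sector has norm of order $e^{\beta E_k}$, where
\[
E_k=\max(\mu_k,\;\mu_{k+1}-\omega).
\]

We have $\mu_1=\mu_n=\|c\|$. On sector $1$, the matrix of $AA^\dagger-\|c\|^2$ is $c_ic_j-2c_i^2\delta_{ij}$. Its quadratic form on the vector $(1/c_i)$ equals $n^2-2n>0$, so $\mu_2>\mu_1$. The smallest index $m$ that maximizes $\mu_k$ therefore satisfies $2\le m\le n-1$.

Let $k_*$ be the smallest index that maximizes $E_k$. If $\omega>0$, then $k_*=m$. If $\omega=0$, then $k_*=m-1$. In both cases $1\le k_*\le n-1$, and the two arguments of the maximum defining $E_{k_*}$ are unequal. Choose $\delta>0$ so small that $k_*$ is the unique maximizer of $E_k-\delta k$.

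On sector $k_*$, both $A^\dagger A$ and $AA^\dagger$ are entrywise nonnegative. They are irreducible, because they connect any two configurations that differ by moving one excitation. By the Perron--Frobenius theorem, each has a simple largest eigenvalue with a strictly positive eigenvector. As $\beta\to\infty$, the normalized operator $e^{-\beta\delta N/2}Re^{-\beta\delta N/2}$ thus converges to $\Proj v$, where $v$ is one of these two eigenvectors.

If a product vector has a definite total number of excitations, so does each factor. Since $v$ contains every configuration with $k_*$ excitations, it does not factorize across any bipartition. The biseparable cone is closed, so $R$ is GME for all large $\beta$.

(b) We use the expansion in Pauli eigenstates of Ref.~\cite{Braunstein}. For $\mathbf e\in\{\pm\hat x,\pm\hat y,\pm\hat z\}$, let $P_{\mathbf e}=(1+\mathbf e\cdot\boldsymbol\sigma)/2$ and $Q_{\mathbf e}=2P_{\mathbf e}-P_{-\mathbf e}$. The operator $Q_{\mathbf e}$ has trace $1$ and trace norm $3$. Every one-qubit operator satisfies $X=\frac13\sum_{\mathbf e}\tr(XQ_{\mathbf e})P_{\mathbf e}$. So it suffices to prove $\tr(RQ)\ge0$ for each $Q=\bigotimes_iQ_{\mathbf e_i}$. Now
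\[
\tr(RQ)=\Bra0G\Ket0+q\Bra1G\Ket1,\qquad G=\tr_{1,\dots,n}\big(e^{-\beta V}Q\big),
\]
where $G$ is a Hermitian operator on the central spin.

Put $\bar V_i=\tr_i(V_iQ_{\mathbf e_i})=\frac32c_i(e_i^x\sigma_x^0+e_i^y\sigma_y^0)$ and $U_i=V_i-\bar V_i$. Then $\|U_i\|\le\frac52c_i$ and $\tr_i(U_iQ_{\mathbf e_i})=0$. Let $\bar V=\sum_i\bar V_i$ and $\nu=\|\bar V\|$.

Expand $e^{-\beta V}$ in the Dyson series around $\bar V$. Consider a term of order $m$ in which $U_i$ occurs $m_i$ times. Its contribution to $G$ vanishes if some $m_i=1$, since no other factor acts on spin $i$. Otherwise its contribution has norm at most
\[
e^{\beta\nu}\,\frac{\beta^m}{m!}\prod_{i:\,m_i>0}3\|U_i\|^{m_i}.
\]
There are $m!/\prod_im_i!$ terms with given multiplicities. With $x_i=\frac52\beta c_i$, summation gives
\[
\|G-e^{-\beta\bar V}\|\le e^{\beta\nu}\Big\{\prod_i\big[1+3(e^{x_i}-1-x_i)\big]-1\Big\}.
\]
For $\beta\|c\|\le1/6$ we have $\sum_ix_i^2\le25/144$ and $e^{x_i}-1-x_i\le0.6\,x_i^2$. The expression in braces is then at most $e^{5/16}-1<1/2$. Both diagonal entries of $e^{-\beta\bar V}$ equal $\cosh\beta\nu\ge e^{\beta\nu}/2$. Hence both diagonal entries of $G$ are positive.

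(c) Since $t_1^2\le(n-1)s_0^2$, inequality (\ref{eq:critsep}) shows that full separability requires $1\le1/g+\sqrt{3h}$. For $b\ge75$, (E2) gives $h\le0.26$. Also $\beta\Delta\ge(\sqrt{4/3}-1)b$, so $g>10^4$ by (E1). The requirement fails.
\end{proof}

\section{Discussion}\label{sec:disc}

A large homogeneous star has two distinct entanglement temperatures. All entanglement among the peripheral spins disappears at a temperature of order $c\sqrt n$. Genuine multipartite entanglement disappears at $T_G$, which is lower by a factor of order $\ln n$. In between, the state is entangled but biseparable. A field leaves the leading order of $T_G$ unchanged until it reaches $(\sqrt2-1)c\sqrt n$. It then raises $T_G$ linearly, by a total factor $1+\sqrt2$, until saturation at $\omega=c\sqrt n$.

The form of (\ref{eq:crit}) matters for this result. For even $n$, the analytic $W$ witnesses of Ref.~\cite{BG} are $\alpha_0\Pi_0+\frac{n-1}n\Pi_1+\alpha_2\Pi_2-\Proj{D_1}$ with $\alpha_0\alpha_2\ge1/4$. Their expectation value is at least $s_0s_2-s_1^2/n$, so they detect the state only if $h<n^{-2}$. At fixed $c$ and $\omega$, and for $b$ of order $\ln n$, we have $h=(1+o(1))e^{-(2\sqrt2-1-\sqrt3)b}$. These witnesses therefore work only below about $0.23\,T_G$. Inequality (\ref{eq:crit}) reaches $T_G$ itself, including the constant $2\ln2$ in the denominator of (\ref{eq:TG}), and the decomposition (\ref{eq:psi}) shows that no criterion can do better.

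Our theorems concern the presence of GME and not its amount. At weak coupling and low temperature, $\rP$ is exponentially close to the product state $\Ket{0\cdots0}$. For large $n$ at fixed field, the sectors that certify GME near $T_G$ have exponentially small probability. The abrupt onset seen in Ref.~\cite{MM} near $c=0.6\,\omega$ thus marks where the entanglement becomes appreciable, and is not a boundary of GME.

Some questions remain open. At the ground-state crossing $\omega\simeq(\sqrt2-1)c\sqrt n$, we determine $\Delta/T_G$ only up to a bounded additive term. The constants $6$ and $75$ in Theorem~\ref{th:gen} are not optimal. For a large star with unequal couplings, we have not determined the critical temperature.

\appendix

\section{Diagonalization of $H$}\label{app:diag}

The interaction $V=\sigma_+^0A+\sigma_-^0A^\dagger$ conserves $N+N_0$, where $N_0=\Proj1$ acts on the central spin. Hence $e^{-\beta H}\propto q^{N+N_0}e^{-\beta V}$. Odd powers of $V$ are off-diagonal in the central spin, while
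\[
V^2=\Proj0\otimes A^\dagger A+\Proj1\otimes AA^\dagger .
\]
Thus $\tr_0(q^{N_0}e^{-\beta V})=R$. Since $R$ commutes with $N$, this proves (\ref{eq:R}).

For equal couplings, $A=cJ_-$. On the range of $\Pi_{r,k}$, the spin quantum numbers are $j=n/2-r$ and $m=k-n/2$. There $J_+J_-=(j+m)(j-m+1)$ and $J_-J_+=(j-m)(j+m+1)$, which gives (\ref{eq:w}).

\section{Estimates for the Homogeneous Model}\label{app:est}

Put $a_k=\beta\mu_k$, so that $a_1=b$, $a_2=b\sqrt{2-2/n}$ and $a_3=b\sqrt{3-6/n}$. We use $\frac12e^a\le\cosh a\le e^a$, and $\cosh a/\cosh a'\le e^{a-a'}$ for $a\ge a'\ge0$.

\emph{(E1).} The numerator of $g$ is within a factor $2$ of $e^{\beta\max(\mu_1,\mu_2-\omega)}$. Its denominator is within a factor $2$ of $e^{\beta\max(0,\mu_1-\omega)}$. The difference of the two maxima is $\Delta$, which proves the first claim.

Comparing power series gives $F_2\le\cosh\sqrt2b\le F_1^2$. Hence $g\ge\min(F_1,F_2/F_1)=F_2/F_1$. For $q\le1$,
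\[
\tilde g=\frac{F_2+qF_1}{F_1+q}\le\frac{F_2}{F_1}+1\le g+1 .
\]

\emph{(E2).} We have $s_0^2s_2^2=qF_1F_2+F_2+qF_3+q^2F_1F_3$. The quantity $s_1^4=(F_1+qF_2)^2$ is at least each of $F_1^2$, $4qF_1F_2$ and $q^2F_2^2$. Therefore
\[
h\le\frac\theta{(1+\theta)^2}+\frac{F_2}{F_1^2}+\frac{F_3}{4F_1F_2}+\frac{F_1F_3}{F_2^2}
\le\frac\theta{(1+\theta)^2}+4e^{-\gamma_1}+e^{-\gamma_1-\gamma_2}+4e^{-\gamma_2},
\]
where $\gamma_1=2a_1-a_2$ and $\gamma_2=2a_2-a_1-a_3$. Clearly $\gamma_1\ge(2-\sqrt2)b$. The ratio $\gamma_2/b$ is an increasing function of $1/n$, so $\gamma_2\ge(2\sqrt2-1-\sqrt3)b>b/11$.

\emph{(E3).} The ratio $s_2^2/s_1^2$ lies between $F_2/F_1$ and $F_3/F_2$. The bounds follow from $0\le a_3-a_2\le a_2-a_1$.

\emph{(E4).} By (\ref{eq:w}), $w_{1,k}=\cosh a_k'+q\cosh a_{k+1}'$, where $a_k'=(a_k^2-b^2)^{1/2}$. Thus
\[
\frac{w_{0,k}}{w_{1,k}}\le\max_{j\in\{k,k+1\}}e^{a_j-a_j'},\qquad
a_j-a_j'=b\big(\sqrt{y_j}-\sqrt{y_j-1}\big),\qquad y_j=\frac{j(n-j+1)}n .
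\]
The function $\sqrt y-\sqrt{y-1}$ is decreasing.

For $3\le k\le n-3$ we have $y_j\ge3-6/n$. For large $n$ this gives $a_j-a_j'\le0.32\,b$, so the ratio is at most $n^{1.6}$. This implies (\ref{eq:cover}) when $\kappa\le20$. When $\kappa>20$ we have $y_j\ge10$ and $a_j-a_j'\le b/6$. The ratio is then at most $n^{5/6}\le n-1$, which again implies (\ref{eq:cover}).

Finally, $a_1'=0$, $a_2'=a_1+O(b/n)$ and $a_3'=a_2+O(b/n)$. These relations give the statements on $w_{1,1}$ and $w_{1,2}$.

\end{document}
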